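\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\title{Quintic surfaces with 18 cusps from two triple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a computer-free proof of the theorem of Borisov and Rito that there is
a quintic surface in $\mathbb P^3$, defined over a number field, whose
singularities are exactly $18$ ordinary cusps. We write down a quintic over
$\mathbb Q$ with $12$ cusps and two ordinary triple points, and deform each
triple point into three cusps. The twelve cusps are read off from a symmetric
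$4\times4$ matrix, and the same matrix shows that they can be kept during the
deformation. The resulting surfaces vary in a $4$-dimensional family.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

How many singular points of a given type can a surface of degree $d$ in
$\mathbb P^3$ have? For ordinary cusps, that is, points of type
$\mathsf A_2$, the answer is not known when $d=5$. Quintics have $40$ moduli
and each cusp should cost two of them, which leaves room for $20$. This is
also the classical upper bound, see \cite{Tan}, but Borisov, Rito and Roulleau
have recently shown that no quintic has $20$ cusps as its singular set
\cite{BRR}. In the other direction, Rito found examples with $16$ and $17$
cusps \cite{Rito}, and Borisov and Rito reached $18$
\cite[Theorem~4]{BorisovRito}.

Their proof is computational. They search a family of Barth--Rams quintics
\cite{BarthRams} over $\mathbb F_{23}$, lift a solution to precision
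$23^{2000}$, and recover a surface over a number field of degree $22$ by
lattice reduction and Gr\"obner bases. Its singularities are then determined
with Magma.

In this paper we prove by hand that there is a quintic over a number field
with $18$ ordinary cusps and no other singularities. We start on the boundary
of the family of such surfaces. Put $p:=x^2-3y^2$ and let $S_0$ be the
quintic defined by
\begin{equation}
\label{eq:quintic}
\begin{aligned}
 F:={}&3wp^2-8z^2yp-48zw^2p+8zw^2xy\\
      &+48(2w^3-z^3)wx+160w^4y+12z^2(5w^3-8z^3).
\end{aligned}
\end{equation}
It has $12$ cusps and two ordinary triple points. The cusps correspond to
those of a curve of geometric genus $3$, and Riemann--Roch on this curve shows
that they impose independent conditions. We can therefore keep them while
replacing each triple point by a small copy of the cubic surface
$X_0^3+X_1X_2X_3=0$, which has three cusps. This gives $12+3+3=18$. The longest
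calculations are one $4\times4$ determinant and the two invariants of one
quartic polynomial.

The last step uses the implicit function theorem. So, unlike the computation
in \cite{BorisovRito}, it does not produce the coefficients of the final
surface or the degree of its field of definition. It does give a
$4$-dimensional family with $18$ cusps, and hence a $6$-dimensional family with
$17$ cusps. A family of the latter kind is obtained in \cite{BorisovRito} from
pairs of Barth--Rams decompositions, which we do not study here.

The general methods are well known. Replacing a multiple point by a rescaled
affine hypersurface is Viro's patchworking \cite{Viro}, as extended to singular
hypersurfaces by Shustin and Westenberger \cite{Shustin,SW}. The Riemann--Roch
argument for cusps of curves goes back to B.~Segre and Zariski, see
\cite{GLS}. The passage between a matrix and its determinant curve belongs to
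the theory of determinantal equations and spectral curves \cite{Beauville,BNR}.
Quintics with triple points are studied in \cite{EPS}. Our contribution is the
surface $S_0$ and its use for this problem. No result of the papers just cited
is assumed below.

Section~\ref{sec:surface} finds the singularities of $S_0$, and
Section~\ref{sec:independence} proves the independence of its cusps. The
deformation is carried out in Section~\ref{sec:deformation}, where the main
result is Theorem~\ref{thm:main}.

We work over $\mathbb C$, and $\omega$ is a primitive cube root of unity. The
\emph{singular subscheme} of a hypersurface is defined by its equation together
with the partial derivatives. A singular point is of type $\mathsf A_2$ exactly
when this scheme has length $2$ there.

\section{A quintic with two triple points and 12 cusps}
\label{sec:surface}

In the chart $w=1$, the polynomial $F$ is a quadratic form in $p,x,y,1$ with
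coefficients in $\mathbb Q[z]$. We add a multiple of the relation
$p=x^2-3y^2$ to this form. With new variables $s,t$, let $v:=(s,2x,2y,2)^T$ and
\[
 N:=\begin{pmatrix}
 3&0&-2z^2&t-6z\\
 0&-t-6z&z&12-6z^3\\
 -2z^2&z&3t+18z&20\\
 t-6z&12-6z^3&20&3z^2(5-8z^3)
 \end{pmatrix}.
\]
Then
\begin{equation}
\label{eq:Phi}
 \Phi:=v^TNv=F(x,y,z,1)+(s-p)(4t+3s+3p-8z^2y-24z).
\end{equation}
Writing $m=t+6z$, $n=t-6z$, $e=N_{24}$ and $h=N_{44}$, we have
\[
\begin{aligned}
 \det N={}&(n^2-3h)(3m^2+z^2)+4z^2n(20m+ze)\\
          &+4z^4(mh+e^2)+1200m+120ze-9me^2.
\end{aligned}
\]
Collecting powers of $t$ gives $\det N=3f$, where $f=t^4+6at^2+4bt+c$ and
\[
\begin{aligned}
 a&=3z^2(4z^3-5),\\
 b&=-8(z^9-24z^6+3z^3+1),\\
 c&=-9z(16z^9-216z^6-129z^3-32).
\end{aligned}
\]
The upper left $3\times3$ minor of $N$ is $D=-9m^2+4z^4m-3z^2$.

\begin{lemma}
\label{lem:curve}
The curve $\Sigma=\{f=0\}\subset\mathbb C^2$ has exactly $12$ singular points.
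At each of them it has a local equation $\tau^2=\sigma^3$, with $\sigma$ a
local coordinate on the $z$-line, and $D\neq0$. At all other points, the
projection of $\Sigma$ to the $z$-line is unramified.
\end{lemma}

\begin{proof}
The two classical invariants of the quartic $f$ are
\[
\begin{aligned}
 g_2&=c+3a^2=36z(8z^9+24z^6+51z^3+8),\\
 g_3&=ac-a^3-b^2\\
    &=-8(8z^{18}+48z^{15}+660z^{12}+1780z^9+1011z^6+588z^3+8).
\end{aligned}
\]
In terms of the coprime polynomials $U=3z$ and $V=z^3+1$, these read
\begin{equation}
\label{eq:Hesse}
 g_2=12U(U^3+8V^3),\qquad g_3=8(U^6-20U^3V^3-8V^6).
\end{equation}
By the identity $X(X+8)^3-(X^2-20X-8)^2=64(X-1)^3$, the discriminant of $f$ is,
up to a constant factor,
\[
 g_2^3-27g_3^2=(48\,\delta)^3,\qquad \delta:=V(U^3-V^3).
\]
The roots of $\delta$ are the four distinct non-zero real roots of
$(z+1)(z^3-3z+1)$, multiplied by $1,\omega,\omega^2$. So there are $12$ of
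them, all simple.

The substitution $(t,z)\mapsto(\omega t,\omega z)$ multiplies $f$ by $\omega$
and $D$ by $\omega^2$, hence it suffices to examine the real roots. For $z=-1$
we have
\[
 f=(t-3)^2(t-9)(t+15),\qquad D|_{t=3}=-96.
\]
For $z^3=3z-1$, put $t_0=6-9z$. Then
\[
 f=(t-t_0)^2\bigl((t+t_0)^2+144z^3\bigr),\qquad D|_{t=t_0}=96(2z-3)\neq0,
\]
and $f$ has no triple root because $g_2=108U^4\neq0$.

Thus, over each root of $\delta$, the quartic has one double root and two
simple roots. Near the double root, $f$ is a unit times a monic quadratic in
$t$ whose discriminant vanishes to order $3$. Completing the square gives
$\tau^2=\sigma^3$. At every other point of $\Sigma$ we have
$\partial f/\partial t\neq0$.
\end{proof}

Let $Z\subset\mathbb C^5$ be the singular subscheme of $\{\Phi=0\}$, and denote
by $\adj N$ the adjugate matrix of $N$.

\begin{lemma}
\label{lem:correspondence}
The projections to $(x,y,z)$ and to $(t,z)$ map $Z$ isomorphically onto the
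singular subschemes of $S_0\cap\{w\neq0\}$ and of $\Sigma$, respectively. On
the scheme $Z$, the function $D$ is invertible and
\begin{equation}
\label{eq:adjugate}
 s=p,\qquad 4\adj N=D\,vv^T.
\end{equation}
\end{lemma}

\begin{proof}
The two factors of the last term of \eqref{eq:Phi}, together with $x,y,z$, are
coordinates on $\mathbb C^5$. Hence $Z$ is defined by these two factors, by $F$
and by the partial derivatives of $F$. This gives the first isomorphism and the
equation $s=p$.

The vanishing of $\Phi,\Phi_s,\Phi_x,\Phi_y$ gives $Nv=0$ on $Z$. So at a point
of $Z$ we have $\det N=0$ and $\adj N=\kappa vv^T$ for some
$\kappa\in\mathbb C$. If $\partial$ is the derivative with respect to $t$ or
$z$, then at this point
\[
 \partial\det N=\tr(\adj N\cdot\partial N)=\kappa\,\partial\Phi=0.
\]
Therefore $Z$ lies over the singular points of $\Sigma$, where $D\neq0$. On the
open set $D\neq0$, completing the square in $s,x,y$ writes $\Phi$ as the sum of
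a non-degenerate quadratic form in three translated variables and the function
$4\det N/D$. This gives the second isomorphism.

In particular $N\adj N=0$ on $Z$. Since $D$ is invertible there, the kernel of
$N$ is generated by $v$. So the symmetric matrix $\adj N$ is a multiple of
$vv^T$, and the factor is found by comparing the $(4,4)$ entries.
\end{proof}

To describe the points at infinity we use the coordinates $(\xi:\eta:z:w)$,
where $\xi=x+\sqrt3\,y$ and $\eta=x-\sqrt3\,y$, so that $p=\xi\eta$. In these
coordinates let
\[
 Q_1=(1:0:0:0),\qquad Q_2=(0:1:0:0).
\]
Let $W$ be the space of quintic forms of degree at most $2$ in $\xi$ and at most
$2$ in $\eta$. These are the forms of multiplicity at least $3$ at $Q_1$ and
$Q_2$, and $F$ is one of them.

\begin{proposition}
\label{prop:singularities}
The singularities of $S_0$ are $12$ cusps in the chart $w\neq0$ and the two
triple points $Q_1,Q_2$. The tangent cone at $Q_i$ is defined by a sum $K_i$ of
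the cubes of three independent linear forms.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:curve} and~\ref{lem:correspondence} settle the chart $w\neq0$.
We have $F|_{w=0}=-8z^2(yp+12z^3)$, and the cubic curve $yp+12z^3=0$ is smooth.
So any further singular point is on the line $z=w=0$. There
$\partial F/\partial w=3p^2$, which vanishes only at $Q_1$ and $Q_2$. The tangent
cones are given by the coefficients of $\xi^2$ and of $\eta^2$ in $F$:
\[
 K_1=3\eta^2w+\tfrac2{\sqrt3}w^2z-\tfrac4{\sqrt3}z^2\eta,\qquad
 K_2=3\xi^2w-\tfrac2{\sqrt3}w^2z+\tfrac4{\sqrt3}z^2\xi.
\]
After rescaling the variables, each becomes
\[
 9(u_1^2u_2+u_2^2u_3+u_3^2u_1)
 =\sum_{j=0}^2\omega^{-j}(u_1+\omega^ju_2+\omega^{2j}u_3)^3.\qedhere
\]
\end{proof}

Although the proof does not need it, we indicate where $F$ comes from.
Formulas \eqref{eq:Hesse} are the invariants of the Hesse pencil of plane
cubics. Up to constants, $a$, $b$ and $g_2$ are the restrictions to a line of
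Maschke's invariants of degrees $6$, $9$ and $12$, see \cite{AD}, and the roots
of $\delta$ are the points where this line meets the four triangles of the
pencil. We chose a line with a symmetry of order $3$, and obtained $N$ from an
invariant theta characteristic on the resulting curve.

\section{Independence of the 12 cusps}
\label{sec:independence}

We now show that the cusps of $S_0$ impose independent conditions on $W$. Give
$z$ weight $1$ and $t$ weight $3$. Let $H$ be the space of polynomials in $t,z$
of weighted degree at most $12$ and of degree at most $3$ in $t$. Then
\[
 \dim H=13+10+7+4=34,\qquad \dim H^0(\mathcal O_Z)=24.
\]

Put $(d_1,d_2,d_3,d_4)=(2,1,1,0)$. The entry $N_{ij}$ has weighted degree at most
$5-d_i-d_j$, and we homogenize it to this degree using $w$. Then $f$ becomes
homogeneous of degree $12$, and defines a compact curve $\overline\Sigma$ in the
total space of $\mathcal O_{\mathbb P^1}(3)$. Over $(z:w)=(1:0)$ it is given by
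$t^4-32t=0$, so it is smooth and unramified there.

\begin{lemma}
\label{lem:RR}
The restriction map $H\to H^0(\mathcal O_Z)$ is surjective.
\end{lemma}

\begin{proof}
Two components of $\overline\Sigma$ would meet, because the resultant of their
equations is a form of positive degree in $z,w$. Since each singular point has
only one branch, $\overline\Sigma$ is irreducible. Its normalization is a cover
$\pi\colon\Gamma\to\mathbb P^1$ of degree $4$, whose ramification divisor $R$ is
the sum of the $12$ points over the cusps. Hence $\Gamma$ has genus $3$.

At a cusp, the ideal $(\tau,\sigma^2)$ of $Z$ vanishes to order $3$ on $\Gamma$.
No non-zero element of $H$ vanishes identically on $\Gamma$, so the kernel of
the restriction map embeds in
\[
 H^0\bigl(\Gamma,\pi^*\mathcal O(12)(-3R)\bigr).
\]
This line bundle has degree $48-36=12$, so it has $10$ independent sections by
Riemann--Roch. The rank of the map is therefore at least $34-10=24$.
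\end{proof}

\begin{lemma}
\label{lem:trace}
Every element of $H$ has the form $\tr(M\adj N)$, where $M$ is a symmetric
matrix over $\mathbb C[z]$ with $\deg M_{ij}\leq5-d_i-d_j$.
\end{lemma}

\begin{proof}
Write $N=E(t-T)$, where $E=\partial N/\partial t$ is constant, symmetric and
invertible, and $T$ does not involve $t$. Consider the maps of vector bundles
on $\mathbb P^1$
\begin{equation}
\label{eq:sequence}
 0\to\bigoplus_{i<j}\mathcal O(2-d_i-d_j)
 \to\bigoplus_{i\leq j}\mathcal O(5-d_i-d_j)
 \to\bigoplus_{k=0}^3\mathcal O(12-3k)\,t^k\to0.
\end{equation}
The first sends a skew-symmetric matrix $Y$ to the symmetric matrix
\[
 NE^{-1}Y-YE^{-1}N=E\,[E^{-1}Y,T].
\]
It respects the degrees because $(E^{-1})_{kl}=0$ unless $d_k+d_l=2$. The second
sends a symmetric matrix $M$ to $\tr(M\adj N)$. Their composite is zero, since
$N\adj N$ is a scalar matrix.

We check exactness on the fibre over any point of $\mathbb P^1$. The matrix $N$
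has rank at least $3$ for every $t$: a point where $\adj N=0$ would be a
singular point of $\overline\Sigma$ with $D=0$. So every eigenspace of $T$ is a
line. Consequently $1,T,T^2,T^3$ are linearly independent, and every matrix
commuting with $T$ is a polynomial in $T$.

If $Y$ is in the kernel of the first map, it is therefore a combination of the
matrices $ET^k$. These are symmetric, because $E$ and $ET$ are, so $Y=0$. Next,
the coefficient of $t^{3-k}$ in $\adj(t-T)$ is a monic polynomial of degree $k$
in $T$. Hence the four coefficients of $\adj N$ are linearly independent
symmetric matrices, and the second map is surjective. As the three ranks are
$6$, $10$ and $4$, the sequence \eqref{eq:sequence} is exact.

Each summand of the first bundle has degree at least $-1$, so this bundle has
$H^1=0$. Thus the second map is surjective on global sections.
\end{proof}

\begin{proposition}
\label{prop:independence}
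The restriction map $W\to H^0(\mathcal O_Z)$, taken in the chart $w=1$, is
surjective.
\end{proposition}

\begin{proof}
For $M$ as in Lemma~\ref{lem:trace}, substituting $s=p=\xi\eta$ in $v^TMv$ and
homogenizing to degree $5$ gives a form $G_M\in W$. By \eqref{eq:adjugate},
\[
 D\,G_M=4\tr(M\adj N)\qquad\text{on }Z.
\]
By Lemmas~\ref{lem:RR} and~\ref{lem:trace}, the right-hand side runs through all
of $H^0(\mathcal O_Z)$. Since $D$ is invertible on $Z$, so does $G_M$.
\end{proof}

\section{Deforming to an $18$-cusp quintic}
\label{sec:deformation}

We use the versal unfolding of a cusp \cite[\S8]{AGV} in the following form. Let
$\varphi_\lambda$ be a holomorphic family of functions of three variables such
that $\{\varphi_0=0\}$ has a cusp at $P$. On a fixed neighbourhood of $P$, and
for small $\lambda$, there are coordinates depending holomorphically on
$\lambda$ in which
\begin{equation}
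\label{eq:versal}
 \varphi_\lambda=y_1y_2+y_3^3+\alpha(\lambda)y_3+\beta(\lambda).
\end{equation}
Here $\alpha,\beta$ are holomorphic and vanish at $0$. If
$\alpha(\lambda)=\beta(\lambda)=0$, then $\{\varphi_\lambda=0\}$ has exactly one
singular point in this neighbourhood, and it is a cusp. At such a $\lambda$, the
derivative of $\varphi_\lambda$ with respect to the parameters restricts to
$y_3\,d\alpha+d\beta$ on the singular subscheme $y_1=y_2=y_3^2=0$.

\subsection{The local model}

Write $K_i=\ell_0^3+\ell_1^3+\ell_2^3$ as in
Proposition~\ref{prop:singularities}, and put
$q_i:=\ell_1^2-\ell_1\ell_2+\ell_2^2$. Then
\[
 K_i+q_i=X_0^3+X_1X_2X_3,
\]
where
\[
 X_0=\ell_0,\quad X_1=\ell_1+\ell_2+1,\quad
 X_2=\ell_1+\omega\ell_2,\quad X_3=\ell_1+\omega^2\ell_2.
\]
The affine cubic surface $C_i=\{K_i+q_i=0\}$ is a triple cover of the
$(\ell_1,\ell_2)$-plane branched along a triangle. Its singularities are three
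cusps, one over each vertex, with singular subschemes $X_j=X_k=X_0^2=0$ for
$1\leq j<k\leq3$. The six polynomials
\begin{equation}
\label{eq:basis}
 X_j,\quad X_0X_j\qquad(j=1,2,3)
\end{equation}
have degree at most $2$ and form a basis of the functions on the union of these
subschemes.

\subsection{The deformation}

Let $\lambda=(\varepsilon,G,r_1,r_2)$, where $\varepsilon\in\mathbb C$,
$G\in W$, and $r_1,r_2$ are quadratic forms in $\xi,\eta,z,w$. Define the quintic
form
\[
 F_\lambda:=F+G+\varepsilon\xi^3\,(q_1+r_1)(\varepsilon\xi,\eta,z,w)
               +\varepsilon\eta^3\,(q_2+r_2)(\xi,\varepsilon\eta,z,w).
\]
We magnify it near $Q_1$ by setting, for $u=(\eta,z,w)$,
\[
 F^{(1)}_\lambda(u):=\varepsilon^{-3}F_\lambda(1,\varepsilon u).
\]
This is a polynomial in $u$ and $\lambda$. For $\varepsilon=0$ it equals
\begin{equation}
\label{eq:limit}
 K_1(u)+q_1(u)+G_1(u)+r_1(1,u),
\end{equation}
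where $G_1$ is the coefficient of $\xi^2$ in $G$. We define $F^{(2)}_\lambda$ at
$Q_2$ in the same way.

At $\lambda=0$ the three families $F_\lambda$, $F^{(1)}_\lambda$,
$F^{(2)}_\lambda$ define $S_0$, $C_1$, $C_2$. Applying \eqref{eq:versal} at their
$12+3+3$ cusps and collecting the functions $\alpha,\beta$, we get a holomorphic
map
\[
 \lambda\longmapsto\Theta(\lambda)\in
 \mathbb C^{24}\times\mathbb C^6\times\mathbb C^6,\qquad\Theta(0)=0.
\]
Its derivative at $0$ with respect to $(G,r_1,r_2)$ is surjective. Indeed, the
directions $G$ map onto the first factor by
Proposition~\ref{prop:independence}. When $\varepsilon=0$, the form $r_i$ occurs
only in $F^{(i)}_\lambda$, and by \eqref{eq:basis} and \eqref{eq:limit} the
directions $r_i$ map onto the corresponding factor $\mathbb C^6$.

The implicit function theorem now gives a holomorphic curve
\[
 \lambda(\varepsilon)=\bigl(\varepsilon,G(\varepsilon),r_1(\varepsilon),
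 r_2(\varepsilon)\bigr),\qquad\lambda(0)=0,
\]
on which $\Theta$ vanishes. Let $S_\varepsilon:=\{F_{\lambda(\varepsilon)}=0\}$.

\subsection{The singularities of the deformed surface}

\begin{theorem}
\label{thm:main}
For all sufficiently small $\varepsilon\neq0$, the singular set of the quintic
$S_\varepsilon$ consists of exactly $18$ ordinary cusps. There is also a quintic
surface with this property which is defined over a number field.
\end{theorem}

\begin{proof}
Since $\Theta(\lambda(\varepsilon))=0$, the surface $S_\varepsilon$ has one cusp
near each of the $12$ cusps of $S_0$. For $\varepsilon\neq0$ the magnification
is a change of coordinates, so $S_\varepsilon$ also has three cusps near each
$Q_i$. These $18$ points are distinct.

Suppose that, for a sequence of non-zero $\varepsilon_n\to0$, the surface
$S_{\varepsilon_n}$ has a further singular point $P_n$. Passing to a
subsequence, we may assume that $P_n$ converges to a singular point of $S_0$. By
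\eqref{eq:versal} the limit is not a cusp, so it is a triple point, say $Q_1$.
Write $P_n=(1:u_n)$. As $G$ and $r_1$ vanish at $\varepsilon=0$,
\[
 F_{\lambda(\varepsilon)}(1,u)=K_1(u)+\varepsilon q_1(u)
 +\bigl(\text{terms of order at least $4$ in $(u,\varepsilon)$}\bigr).
\]
Hence
\[
 \nabla K_1(u_n)=O\bigl(|\varepsilon_n||u_n|+(|u_n|+|\varepsilon_n|)^3\bigr).
\]
On the other hand $|\nabla K_1(u)|\geq\gamma|u|^2$ for some $\gamma>0$, because
$K_1$ defines a smooth plane cubic. It follows that $u_n/\varepsilon_n$ is
bounded. A subsequence of these points then converges to a singular point of
$C_1$, that is, to one of its three cusps. By \eqref{eq:versal}, applied to
$F^{(1)}_\lambda$, the corresponding $P_n$ are eventually among the $18$ cusps
already found. This contradiction proves the first statement.

The quintics whose singular subscheme consists of $18$ points of length $2$ form
a constructible subset of $\mathbb P^{55}$ defined over $\mathbb Q$. We have
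shown that it is non-empty, so it has a point over $\overline{\mathbb Q}$.
\end{proof}

\begin{corollary}
For every $0\leq k\leq18$, the locus of quintics with $k$ cusps and no other
singularities has a component of dimension $40-2k$ in the moduli space.
\end{corollary}

\begin{proof}
Fix a small $\varepsilon\neq0$. The derivative of $\Theta$ with respect to
$(G,r_1,r_2)$ is still surjective at $\lambda(\varepsilon)$, so quintic forms
restrict onto the functions on the singular subscheme of $S_\varepsilon$. Apply
\eqref{eq:versal} to the family of all quintics near $S_\varepsilon$. The
resulting $36$ functions $\alpha_j,\beta_j$ are then part of a local coordinate
system on $\mathbb P^{55}$. The equations $\alpha_j=\beta_j=0$ for $j\leq k$
define a submanifold of codimension $2k$. At its general point the other cusps
are smoothed, and nearby it coincides with the locus of quintics with $k$ cusps.
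These surfaces are of general type, so their stabilizers in
$\operatorname{PGL}(4)$ are finite, and the number of moduli is
$55-2k-15=40-2k$.
\end{proof}

\end{document}
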